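\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\p{\mathbf{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Disintegrating fractal measures over maximal packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker showed that a non-atomic self-conformal measure is an average of measures that are uniformly doubling and decay uniformly near points, and that for an affinely irreducible self-similar measure one can have decay near all proper affine subspaces. We give one short proof of both theorems. The idea is to disintegrate over all maximal families of pairwise disjoint cylinder sets. Disjointness gives doubling, and maximality gives decay near any family of sets that the cylinders do not cling to.
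\end{abstract}

\section{Introduction}
When the pieces of an iterated function system overlap, it is hard to compare the masses that a stationary measure gives to nearby balls. Baker \cite{Bak} found a way around this difficulty: the measure is an average of measures for which such comparisons hold with uniform constants. The purpose of this paper is to give a simpler proof of his two main theorems, which read as follows. We write $W^{(\epsilon)}$ for the $\epsilon$-neighbourhood of a set $W$. The other terms are defined in Section \ref{sec:preliminaries}.

\begin{thm}[Baker]
\label{thm:conformal}
For every non-atomic self-conformal measure $\mu$ on $\R^d$ there are a probability space $(\Omega,\P)$, probability measures $\{\mu_\omega\}_{\omega\in\Omega}$ and constants $C_1,C_2,\alpha>0$ such that:
\begin{enumerate}
\item $\mu=\int\mu_\omega\,d\P(\omega)$.
\item $\mu_\omega(B(x,2r))\le C_1\mu_\omega(B(x,r))$ whenever $\omega\in\Omega$, $x\in\supp\mu_\omega$ and $r>0$.
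\item $\mu_\omega(B(y,\epsilon r)\cap B(x,r))\le C_2\epsilon^\alpha\mu_\omega(B(x,r))$ whenever $\omega\in\Omega$, $x\in\supp\mu_\omega$, $y\in\R^d$, $0<r\le1$ and $\epsilon>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Baker]
\label{thm:similar}
For every affinely irreducible self-similar measure $\mu$ on $\R^d$ there are a probability space $(\Omega,\P)$, probability measures $\{\mu_\omega\}_{\omega\in\Omega}$ and constants $C_1,C_2,\alpha>0$ such that statements 1 and 2 of Theorem \ref{thm:conformal} hold, and
\begin{equation}
\label{eq:decay}
\mu_\omega(W^{(\epsilon r)}\cap B(x,r))\le C_2\epsilon^\alpha\mu_\omega(B(x,r))
\end{equation}
whenever $\omega\in\Omega$, $x\in\supp\mu_\omega$, $W\subsetneq\R^d$ is an affine subspace, $0<r\le1$ and $\epsilon>0$.
\end{thm}

Our argument does not depend on the shape of $W$, so we prove the following statement, from which each theorem follows in a few lines. Here $X$ is the invariant set and $X_w=\varphi_w(X)$ is the cylinder set of a finite word $w$.

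\begin{thm}
\label{thm:general}
Let $\mu$ be a self-conformal measure on $\R^d$ with $\diam X>0$, and let $\W$ be a family of non-empty subsets of $\R^d$. Suppose there is $\eta>0$ such that
\begin{equation}
\label{eq:diffuse}
\max_{z\in X_w}\dist(z,W)\ge3\eta\diam X_w\qquad\text{for all words $w$ and all $W\in\W$.}
\end{equation}
Then the conclusion of Theorem \ref{thm:similar} holds with $W$ ranging over $\W$.
\end{thm}

The framework we use is not new. One covers the alphabet by subsets, selects a random subset at each level of the construction, and allows only its letters at that level. This technique comes from Galicer, Saglietti, Shmerkin and Yavicoli \cite{GSSY}, and was developed in \cite{ABS,AHW,BS,Bak} among other papers. In particular, Algom, Rodriguez Hertz and Wang \cite{AHW} obtained doubling measures on the line from a cover by strongly separated subsystems that may share letters.

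The real task is to find subsets that cover the alphabet, that have disjoint cylinders, and that are spread out enough to avoid every $W$. In \cite{Bak} they are built by hand. For Theorem \ref{thm:conformal} each letter is paired with one of two distant letters. For Theorem \ref{thm:similar} a finite configuration of cylinders is chosen, a small copy of it is placed inside each of its members, and each letter is joined to a copy that it misses.

Our observation is that no construction is needed: \emph{take all maximal sets of letters with pairwise disjoint cylinders}. Every letter lies in such a set. By maximality, the cylinders of such a set meet every other cylinder of the same level, so they are spread out as well as $X$ is. A single stopping time in the coding space then gives both doubling and decay. We need no estimates on the diameters of the random supports, no approximation lemmas \cite[Lemmas 3.2 and 3.4]{Bak}, no separate global estimate obtained by pulling back subspaces \cite[Proposition 3.3]{Bak}, and no separate argument for balls. These references are to the January 2025 version of \cite{Bak}. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} quote its two theorems as a single statement, apparently from a revision that we have not seen. In their Remark 4.5 they note a variant for restricted families of planes.

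That a maximal packing is nearly a covering is the classical principle behind the Vitali covering lemma (see \cite{Mat}). Condition \eqref{eq:diffuse} is a cylinder version of the diffuseness of \cite{BFKRW}, and the third part of Lemma \ref{lem:packing} is close to the notion of a diffuse tree in \cite{Day}. Proving decay by discarding a fixed proportion of the mass at each scale is also a known device. It is used in \cite[Proposition 3.3]{Bak}; compare \cite{KLW} and \cite[Lemma A.6]{DFSU}.

\subsection{Diophantine approximation}
Baker's motivation was that a Borel set which is null for every $\mu_\omega$ is null for $\mu$. Doubling and \eqref{eq:decay} for affine subspaces make each $\mu_\omega$ friendly in the sense of Kleinbock, Lindenstrauss and Weiss \cite{KLW}. Pollington and Velani \cite{PV} showed that under these two conditions, if $\Psi$ is decreasing and $\sum_n n^{\alpha(d+1)/d-1}\Psi(n)^\alpha<\infty$, then for almost every $x$ the inequality $\max_i|x_i-k_i/n|\le\Psi(n)$ has only finitely many solutions $(k,n)\in\mathbb Z^d\times\N$. Kleinbock and Weiss \cite{KW} showed that a friendly measure gives no mass to the singular vectors.

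In this way \cite{Bak} obtains both conclusions for affinely irreducible self-similar measures and for non-atomic self-conformal measures on the line. By Theorem \ref{thm:general}, they hold for any self-conformal measure on $\R^d$ with $\diam X>0$ that satisfies \eqref{eq:diffuse} for proper affine subspaces. For a full Khintchine theorem in the self-similar case, see B\'enard, He and Zhang \cite{BHZ}. None of these Diophantine results is used below.

\section{Preliminaries}
\label{sec:preliminaries}
This section fixes notation and recalls two standard facts, bounded distortion and the disintegration formula. We prove both to keep the paper self-contained.

\subsection{Notation}
For a finite alphabet $\A$, the set of finite words, including the empty word, is $\A^*$. The length of $w\in\A^*$ is $|w|$, and $[w]\subset\A^{\N}$ is the set of sequences beginning with $w$. The image of a measure $\nu$ under a map $f$ is $f\nu$. Balls and neighbourhoods may be taken open or closed, as the proofs work for either convention.

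\subsection{Fractal Geometry}
An iterated function system (IFS) is a finite family $\Phi=\{\varphi_a\}_{a\in\A}$ of contractions of a closed subset of $\R^d$. Its invariant set is the unique non-empty compact set with $X=\bigcup_a\varphi_a(X)$. For $w=a_1\ldots a_n$ put
$$\varphi_w=\varphi_{a_1}\circ\cdots\circ\varphi_{a_n},\qquad X_w=\varphi_w(X),\qquad D_w=\diam X_w.$$
The empty word gives the identity map, the set $X$, and $D:=\diam X$. The coding map $\pi:\A^{\N}\to X$ sends $(a_n)$ to the only point of $\bigcap_nX_{a_1\ldots a_n}$. It is continuous, and $\pi([w])=X_w$. For a strictly positive probability vector $\p=(p_a)_{a\in\A}$, the stationary measure is the unique Borel probability measure with $\mu=\sum_ap_a\varphi_a\mu$, and it equals $\pi\p^{\N}$ \cite{Hut}. The iterate $\{\varphi_w\}_{w\in\A^N}$, with the product weights, has the same invariant set and stationary measure.

We call $\Phi$ and $\mu$ \emph{self-conformal} if, on an open set $U\supset X$, each $\varphi_a$ is an injective $C^1$ map whose derivative is everywhere a non-zero multiple of an orthogonal matrix, and $\|\varphi_a'\|$ is H\"older continuous. This includes the setting of \cite{AKT}, on which \cite{Bak} relies. If the $\varphi_a$ are similarities, we call $\Phi$ and $\mu$ \emph{self-similar}. They are then \emph{affinely irreducible} if no proper affine subspace is preserved by all the $\varphi_a$.

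Conformality enters only through the classical bounded distortion estimate (see \cite[Lemma 6.1]{AKT}), which is trivial for similarities.

\begin{lemma}
\label{lem:distortion}
If $\Phi$ is self-conformal and $D>0$, then there is $K\ge1$ such that
\begin{equation}
\label{eq:distortion}
K^{-1}D_w\|x-y\|\le\|\varphi_w(x)-\varphi_w(y)\|\le KD_w\|x-y\|\qquad(w\in\A^*,\ x,y\in X).
\end{equation}
\end{lemma}
\begin{proof}
For distinct $x,y\in X$ let $L_w(x,y)=\log\big(\|\varphi_w(x)-\varphi_w(y)\|/\|x-y\|\big)$. Let $\theta$ be the H\"older exponent. We claim that for $a\in\A$ and $z\in X$,
$$L_a(x,y)=\log\|\varphi_a'(z)\|+O(t^\theta),\qquad t=\diam\{x,y,z\}.$$
Being a diffeomorphism onto its image, $\varphi_a$ is bi-Lipschitz on a compact neighbourhood $V\subset U$ of $X$. So $L_a$ is bounded and we may assume that $t$ is small. Then the segment $[x,y]$ lies in $V$, and the segment $[\varphi_a(x),\varphi_a(y)]$ lies in $\varphi_a(V)$. The first segment and the preimage of the second are within $O(t)$ of $z$. Since $\|(\varphi_a^{-1})'\circ\varphi_a\|=\|\varphi_a'\|^{-1}$, the mean value inequality for $\varphi_a$ and $\varphi_a^{-1}$ proves the claim.

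Now fix $z\in X$, and write $w=a_1\ldots a_n$ and $w_j=a_{j+1}\ldots a_n$. The numbers $D_{w_j}$ decay geometrically in $n-j$, so
$$L_w(x,y)=\sum_{j=1}^nL_{a_j}(\varphi_{w_j}(x),\varphi_{w_j}(y))=\sum_{j=1}^n\log\|\varphi_{a_j}'(\varphi_{w_j}(z))\|+O(1).$$
The last sum does not depend on $x$ or $y$. Thus $\|\varphi_w(x)-\varphi_w(y)\|$ is uniformly comparable to $\lambda_w\|x-y\|$ for some $\lambda_w>0$. Taking suprema over $x,y$ shows that $\lambda_w$ is uniformly comparable to $D_w$.
\end{proof}

\subsection{A general disintegration framework}
\label{sec:framework}
Let $\G$ be a collection of non-empty subsets of $\A$ that covers $\A$, and let $n_a$ be the number of its members containing $a$. Draw a letter $a$ according to $\p$, and then draw $G$ uniformly from the members containing $a$. The law of $G$, and the law of $a$ given $G$, are
$$Q(G)=\sum_{a\in G}\frac{p_a}{n_a},\qquad q_G(a)=\frac{p_a\mathbf 1_G(a)}{n_aQ(G)}.$$
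Put $\Omega=\G^{\N}$ and $\P=Q^{\N}$. For $\omega=(G_n)\in\Omega$ let
$$m_\omega=\prod_{n=1}^\infty q_{G_n},\qquad\mu_\omega=\pi m_\omega.$$
These are the weights used in \cite{Bak}, so the dynamical self-similarity $\mu_\omega=\sum_{a}q_{G_1}(a)\varphi_a\mu_{\sigma\omega}$ noted there, with $\sigma$ the left shift, also holds for our measures. The next statement is \cite[Proposition 2.2]{Bak}. It is an instance of the law of total probability.

\begin{prop}
\label{prop:disintegration}
We have $\mu=\int\mu_\omega\,d\P(\omega)$.
\end{prop}
\begin{proof}
The function $\omega\mapsto m_\omega[w]$ depends only on $G_1,\ldots,G_{|w|}$. Since $\sum_GQ(G)q_G(a)=p_a$, its integral is $\p^{\N}[w]$. By the $\pi$--$\lambda$ theorem, $\omega\mapsto m_\omega(E)$ is measurable with integral $\p^{\N}(E)$ for every Borel set $E$. Now push forward by $\pi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:conformal} and \ref{thm:similar}}
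We prove Theorem \ref{thm:general}, and then check \eqref{eq:diffuse} for points and for affine subspaces.

\subsection{Proof of Theorem \ref{thm:general}}
We may assume $\eta\le1/2$. Passing to an iterate preserves \eqref{eq:diffuse} and \eqref{eq:distortion} with the same constants, so we may also assume that $KD_a\le\eta$ for all $a\in\A$.

Call $G\subset\A$ a \emph{packing} if the sets $X_a$, $a\in G$, are pairwise disjoint. Let $\G$ be the collection of all packings that are maximal under inclusion. Every singleton is a packing, so $\G$ covers $\A$.

\begin{lemma}
\label{lem:packing}
There is $0<c\le\min\{\eta,D\}$ such that for all $w\in\A^*$ and $G\in\G$:
\begin{enumerate}
\item $cD_w\le D_{wa}\le D_w/2$ for every $a\in\A$.
\item $\dist(X_{wa},X_{wb})\ge cD_w$ for distinct $a,b\in G$.
\item For every $W\in\W$ there is $a\in G$ with $\dist(X_{wa},W)\ge cD_w$.
\end{enumerate}
\end{lemma}
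\begin{proof}
Since $X_{wa}=\varphi_w(X_a)$, the estimate \eqref{eq:distortion} gives
$$K^{-1}D_aD_w\le D_{wa}\le\eta D_w,\qquad\dist(X_{wa},X_{wb})\ge K^{-1}\dist(X_a,X_b)D_w.$$
The alphabet is finite, each $D_a$ is positive, and disjoint compact sets are a positive distance apart. So the first two statements hold for small $c$.

For the third, take $z\in X_w$ with $\dist(z,W)\ge3\eta D_w$, and $b\in\A$ with $z\in X_{wb}$. By maximality, $X_b$ meets $X_a$ for some $a\in G$. Then $X_{wb}$ meets $X_{wa}$, so every point of $X_{wa}$ is within $D_{wa}+D_{wb}\le2\eta D_w$ of $z$. Hence $\dist(X_{wa},W)\ge\eta D_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Omega$, $\P$ and $\mu_\omega$ be given by Section \ref{sec:framework} for this $\G$. Proposition \ref{prop:disintegration} gives $\mu=\int\mu_\omega\,d\P(\omega)$. Choose $q\in(0,1)$ with $q_G(a)\ge q$ whenever $a\in G\in\G$, and choose $M\in\N$ with $2^{1-M}<c$.

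Fix $\omega=(G_n)$, $x\in\supp\mu_\omega$ and $r>0$. Call a word or sequence \emph{admissible} if its $n$th letter lies in $G_n$ for each $n$. The admissible sequences form a compact set of full $m_\omega$-measure, so $x=\pi(\a)$ for some admissible $\a$. Let $w$ be the shortest prefix of $\a$, possibly empty, with
$$cD_w\le2r.$$

\medskip
\noindent\emph{Doubling.} We first note that
\begin{equation}
\label{eq:trap}
\text{every admissible sequence $\b$ with $\pi(\b)\in B(x,2r)$ begins with $w$.}
\end{equation}
Otherwise the longest common prefix $v$ of $\a$ and $\b$ is shorter than $w$, and Lemma \ref{lem:packing}(2) gives $\|x-\pi(\b)\|\ge cD_v>2r$.

Next, let $w'$ be the prefix of $\a$ of length $|w|+M$. Then $x\in X_{w'}$ and $D_{w'}\le2^{-M}D_w\le2^{1-M}r/c<r$, so $X_{w'}\subset B(x,r)$. Therefore
\begin{equation}
\label{eq:doubling}
\mu_\omega(B(x,2r))\le m_\omega[w]\le q^{-M}m_\omega[w']\le q^{-M}\mu_\omega(B(x,r)).
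\end{equation}
This is the doubling property, with $C_1=q^{-M}$.

\medskip
\noindent\emph{Decay.} Suppose that $r\le1$, and let $W\in\W$ and $\epsilon>0$. We have $D_w\ge cr$. If $w$ is empty, this holds because $c\le D$. If not, and $w^-$ is $w$ without its last letter, then $D_w\ge cD_{w^-}>2r$.

Let $n\ge0$ be the least integer with $c^{n+2}\le\epsilon$. Let $S_j$ be the set of admissible words $v$ that extend $w$ by $j$ letters and for which $X_v$ meets $W^{(\epsilon r)}$. Every word of $S_{j+1}$ extends a word of $S_j$. If $j<n$ and $v\in S_j$, then Lemma \ref{lem:packing}(3) and (1) give $a\in G_{|v|+1}$ with
$$\dist(X_{va},W)\ge cD_v\ge c^{j+1}D_w\ge c^{j+2}r>\epsilon r.$$
So $va\notin S_{j+1}$, while $m_\omega[va]\ge q\,m_\omega[v]$. Thus the total mass of the words in $S_{j+1}$ is at most $1-q$ times that of the words in $S_j$. By \eqref{eq:trap}, an admissible sequence that $\pi$ maps into $W^{(\epsilon r)}\cap B(x,r)$ has a prefix in $S_n$. Using \eqref{eq:doubling}, we get
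$$\mu_\omega(W^{(\epsilon r)}\cap B(x,r))\le\sum_{v\in S_n}m_\omega[v]\le(1-q)^nm_\omega[w]\le(1-q)^nq^{-M}\mu_\omega(B(x,r)).$$
Define $\alpha>0$ by $c^\alpha=1-q$. Then $(1-q)^n=c^{n\alpha}\le c^{-2\alpha}\epsilon^\alpha$, so \eqref{eq:decay} holds with $C_2=q^{-M}c^{-2\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conformal}}
As $\mu$ is non-atomic, $D>0$. The set $X_w$ contains two points at distance $D_w$, and one of them is at least $D_w/2$ from any given $y\in\R^d$. So \eqref{eq:diffuse} holds for the family of singletons, with $\eta=1/6$. Since $\{y\}^{(\epsilon r)}=B(y,\epsilon r)$, Theorem \ref{thm:general} gives the result.\qed

\subsection{Proof of Theorem \ref{thm:similar}}
The affine hull of $X$ is preserved by every $\varphi_a$, so it is $\R^d$. Hence $D>0$, and the convex hull of $X$ contains a closed ball of radius $\rho D$ for some $\rho>0$. As $X_w$ is similar to $X$, its convex hull contains a closed ball of radius $\rho D_w$. For any proper affine subspace $W$, some point of this ball is at least $\rho D_w$ from $W$. The function $\dist(\cdot,W)$ is convex, so the same is true of some point of $X_w$. Thus \eqref{eq:diffuse} holds with $\eta=\rho/3$, and Theorem \ref{thm:general} gives the result.\qed

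\section{An example}
We illustrate the construction on the measure of \cite[Example 4.1]{Bak}. It is shown there that this measure does not itself satisfy \eqref{eq:decay}, so a non-trivial disintegration is needed.

\begin{example}
Take the maps $x/2$ and $(x+1)/2$ with weights $p_0<1/2$ and $p_1=1-p_0$, and let $\W$ consist of the points of $\R$. The second iterate has cylinder sets $[j/4,(j+1)/4]$ for $j=0,1,2,3$. Its maximal packings are $\{0,2\}$, $\{0,3\}$ and $\{1,3\}$, and they are drawn with probabilities
$$p_0^2/2+p_0p_1,\qquad(p_0^2+p_1^2)/2,\qquad p_0p_1+p_1^2/2.$$
Each packing consists of two intervals at least $1/4$ apart, so the three statements of Lemma \ref{lem:packing} already hold at this level, with $c=1/8$. The measure $\mu_\omega$ is supported on the Cantor set of numbers having a base $4$ expansion whose $n$th digit lies in $G_n$ for every $n$.
\end{example}

\begin{thebibliography}{99}

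\bibitem{ABS} A. Algom, S. Baker and P. Shmerkin, \emph{On normal numbers and self-similar measures}, Adv. Math. 399 (2022), 108276.

\bibitem{AHW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures}, arXiv:2306.01275.

\bibitem{AKT} J. Angelevska, A. K\"aenm\"aki and S. Troscheit, \emph{Self-conformal sets with positive Hausdorff measure}, Bull. Lond. Math. Soc. 52 (2020), 200--223.

\bibitem{Bak} S. Baker, \emph{Disintegration results for fractal measures and applications to Diophantine approximation}, arXiv:2501.09599, January 2025.

\bibitem{BS} S. Baker and T. Sahlsten, \emph{Spectral gaps and Fourier dimension for self-conformal sets with overlaps}, arXiv:2306.01389.

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

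\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 319--339.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{Badly approximable vectors and fractals defined by conformal dynamical systems}, arXiv:1603.01467.

\bibitem{Day} Y. Dayan, \emph{Diophantine approximations on random fractals}, arXiv:1807.05023.

\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity 29 (2016), 2609--2640.

\bibitem{Hut} J. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

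\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) 10 (2004), 479--523.

\bibitem{KW} D. Kleinbock and B. Weiss, \emph{Friendly measures, homogeneous flows and singular vectors}, in Algebraic and topological dynamics, Contemp. Math. 385 (2005), 281--292.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{PV} A. Pollington and S. Velani, \emph{Metric Diophantine approximation and ``absolutely friendly'' measures}, Selecta Math. (N.S.) 11 (2005), 297--307.

\end{thebibliography}

\end{document}
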